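\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ii}{\mathrm i}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\ETF}{\mathrm{ETF}}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\tr}{tr}

\title[Dihedral ETFs and skew Hadamard matrices]{Every dihedral equiangular tight frame of redundancy two comes from a skew Hadamard matrix}
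\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Av, Chen, Goldberger and Okoudjou characterized the \emph{regular} dihedral equiangular tight frames (ETFs) of $2n$ vectors in $\C^n$ in terms of skew Hadamard matrices with negacirculant blocks, and left the non-regular case open. We prove that every dihedral $\ETF(2n,n)$ is regular, so the characterization holds unconditionally. More generally, suppose that the lines of an $\ETF(N,d)$ are permuted transitively by a unitary group with an abelian subgroup of index at most two. If $N=2d$, or if the denominator of $d(N-d)/(N-1)$ is not a square, we show that $N=2d$, that $d$ is even, that the group is generalized dihedral modulo scalars, and that the frame comes from a skew Hadamard matrix. For odd $n$ we show that there is no nontrivial dihedral ETF of $2n$ vectors in any dimension.
\end{abstract}

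\maketitle

\section{Introduction}

Throughout, $1<d<N$. An $\ETF(N,d)$ is a family $\Phi=(\varphi_j)$ of $N$ unit vectors in $\C^d$ such that $\sum_j\varphi_j\varphi_j^*=\frac Nd I$ and $|\langle\varphi_i,\varphi_j\rangle|$ has the same value $s$ for all $i\ne j$. Necessarily $s^2=\frac{N-d}{d(N-1)}$. Thus $0<s<1$, and the vectors span $N$ distinct, pairwise non-orthogonal lines. Put
\[
\theta=\frac{d(N-d)}{N-1}=d^2s^2,
\]
and let $\kappa$ be the denominator of $\theta$ in lowest terms. If $N=2d$, then $\kappa=N-1>1$. Two frames are \emph{switching equivalent} if they differ by a unitary map, a reordering, and multiplication of the vectors by unimodular scalars.

Let $D_n=\langle\mu,\tau\mid \mu^n=\tau^2=1,\ \tau\mu\tau=\mu^{-1}\rangle$. A frame of $2n$ vectors is \emph{dihedral} if it has the form $(\pi(g)v)_{g\in D_n}$ for a projective unitary representation $\pi$. The representation is \emph{strict} if it can be rescaled to a homomorphism, and \emph{genuinely projective} otherwise. A dihedral frame in $\C^n$ is \emph{regular} if $v,\pi(\mu)v,\dots,\pi(\mu^{n-1})v$ is a basis.

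Call two $n\times n$ matrices $P,Q$ with entries $\pm1$ a \emph{skew pair} if
\[
\cH=\begin{bmatrix}P&Q\\-Q^\top&P^\top\end{bmatrix}
\]
is a skew Hadamard matrix, that is, $\cH\cH^\top=2nI$ and $\cH+\cH^\top=2I$. For a skew pair, put
\[
\cG(P,Q)=I_{2n}+\frac1{\sqrt{2n-1}}\begin{bmatrix}\ii(P-I)&Q\\Q^\top&\ii(P^\top-I)\end{bmatrix}.
\]

\subsection*{Previous results}
Fallon and Iverson \cite{FI} conjectured that an $\ETF(2n,n)$ exists for every $n$. Iverson, Jasper and Mixon \cite{IJM} conjectured that one can always be built from two circulant blocks, and proved this for $n\le165$. Glazyrin \cite{G} recently gave further constructions of $\ETF(2n,n)$.

Ben-Av, Chen, Goldberger and Okoudjou \cite{BCGO} studied those ETFs that form a single group orbit. They proved the following.
\begin{enumerate}
\item If $\theta\notin\Z$, no $\ETF(N,d)$ is generated by a strict representation of an abelian group \cite[Theorem 3.2]{BCGO}. For harmonic frames this is the classical integrality condition for difference sets.
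\item Up to switching equivalence, the Gram matrices of the \emph{regular} dihedral $\ETF(2n,n)$ are the matrices $\cG(P,Q)$ with $P,Q$ a negacirculant skew pair. Such frames are genuinely projective, and $n$ is even \cite[Theorems 4.22 and 4.25, Corollary 4.26]{BCGO}.
\item For prime powers $q\equiv3\pmod 4$, the Paley ETF with $q+1$ vectors and its double are dihedral \cite[Section 5]{BCGO}.
\item For each $n$ there are only finitely many dihedral $\ETF(2n,n)$ up to switching equivalence \cite[Theorem 4.17]{BCGO}.
\end{enumerate}
Statement (2) is their main theorem. They exhibit non-regular dihedral \emph{tight} frames, and leave open whether non-regular dihedral ETFs exist. To our knowledge, (4) is the best previous result on that question.

\subsection*{New results}
We first remove the regularity hypothesis.

\begin{mainthm}\label{thmA}
Let $n\ge2$. Every dihedral $\ETF(2n,n)$ is regular and genuinely projective, and such a frame can exist only for even $n$. Up to switching equivalence, the Gram matrices of the dihedral $\ETF(2n,n)$ are exactly the matrices $\cG(P,Q)$ with $P,Q$ a negacirculant skew pair.
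\end{mainthm}

In particular, the computer enumeration of regular frames for $n\le22$ reported in \cite[Section 6]{BCGO} covers all dihedral $\ETF(2n,n)$ in that range. Granting that computation, there is no dihedral $\ETF(36,18)$. None of our proofs uses a computer.

We deduce Theorem~\ref{thmA} from a result in which the dihedral structure and the redundancy are also conclusions. For an abelian group $H$, let $\Dih(H)=H\rtimes\Z/2$, with $\Z/2$ acting by inversion. Let $L$ be a finite abelian group, $z\in L$ an involution, and $X\ni1$ a set of coset representatives for $\zz$. An \emph{$(L,z)$-matrix} is a matrix
\[
[f]=\bigl(f(g^{-1}h)\bigr)_{g,h\in X},\qquad\text{where } f\colon L\to\C,\quad f(zg)=-f(g).
\]
If $L=\langle x\rangle$ has order $2n$ and $X=\{1,x,\dots,x^{n-1}\}$, these are the negacirculant matrices. If $L=\zz\times X$ with $X$ a cyclic group, they are the circulant matrices.

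\begin{mainthm}\label{thmB}
Let $\Phi$ be an $\ETF(N,d)$ with $\theta\notin\Z$. Suppose that a group $\Gamma\le U(d)$ permutes the lines of $\Phi$ transitively and has an abelian subgroup $\Lambda$ of index at most $2$.
\begin{enumerate}
\item[(a)] We have $N=2n$ with $n$ even. The image $H$ of $\Lambda$ in $PU(d)$ has order $n$ and a cyclic Sylow $2$-subgroup. The image of $\Gamma$ is $\Dih(H)$ and is sharply transitive on the lines. Moreover, $\Gamma$ contains two anticommuting elements.
\item[(b)] Suppose in addition that $N=2d$ or that $\kappa$ is not a perfect square. Then $d=n$, and each $\Lambda$-orbit of lines spans $\C^n$. Up to switching equivalence, the Gram matrix of $\Phi$ is $\cG(P,Q)$ for a skew pair of $(L,z)$-matrices. Here $L$ is an abelian group with a unique involution $z$, and $L/\zz\cong H$.
\end{enumerate}
Conversely, for every skew pair of $(L,z)$-matrices of size $n\ge2$, the matrix $\cG(P,Q)$ is the Gram matrix of an $\ETF(2n,n)$ that is an orbit of a projective representation of $\Dih(L/\zz)$.
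\end{mainthm}

Theorem~\ref{thmB} contains both (1) and (2) above. It has the following further consequences.

\begin{cor}\label{cor}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $G$ be a group of order $2n$ with a cyclic subgroup of index $2$. If some orbit of a projective unitary representation of $G$ is an $\ETF(2n,n)$, then $G\cong D_n$.
\item[(ii)] If $2n-1$ is prime, every dihedral $\ETF(2n,d)$ with $1<d<2n-1$ has $d=n$.
\end{enumerate}
\end{cor}

For odd $n$ we need no arithmetic hypothesis.

\begin{mainthm}\label{thmC}
If $n$ is odd, there is no dihedral $\ETF(2n,d)$ with $1<d<2n-1$.
\end{mainthm}

For even $n$ some hypothesis is needed: Section~\ref{sec:example} gives a strict dihedral $\ETF(16,6)$, for which $\theta=4$. We do not classify the case where $n$ is even and $\kappa$ is a square, which cannot occur when $N=2d$. Nor do we determine the even $n$ for which negacirculant skew pairs exist.

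\subsection*{Method}
The block form of the Gram matrix and its Fourier analysis follow \cite{BCGO}. The difficulty in the non-regular case is that the diagonal blocks contain unknown phases, which need not a priori be algebraic integers. For even $n$, we use the inertia group at a prime dividing $2n-1$ to obtain a linear relation between these phases and their inverses. This refines the use in \cite{BCGO} of the fact that $\sqrt{1-2n}$ does not lie in the $2n$-th cyclotomic field. The relation forces the phases to be integral at $2$. We then use the classical congruence modulo $4$ for autocorrelations of $\pm1$ sequences to show that the idempotent measuring non-regularity is nilpotent modulo a prime above $2$, and hence is zero.

\section{Reduction to two convolution equations}\label{sec:red}

Inner products are conjugate-linear in the first variable, and $S^1$ denotes the group of unitary scalar matrices. We say that an ETF satisfies \emph{condition} (D) if it has $N=2n$ vectors and there are groups $S^1\le\Lambda<\Gamma\le U(d)$ such that:
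\begin{itemize}
\item $\Lambda$ is abelian and has index $2$ in $\Gamma$;
\item $\Gamma/S^1$ acts sharply transitively on the lines of the frame;
\item there is $T\in\Gamma\setminus\Lambda$ with $T^2=I$ and $hThT\in S^1$ for all $h\in\Lambda$.
\end{itemize}
In this case $\Gamma/S^1=\Dih(H)$, where $H=\Lambda/S^1$ has order $n$. Every dihedral $\ETF(2n,d)$ satisfies (D). Indeed, its $2n$ lines are distinct, so we may take $\Gamma=S^1\pi(D_n)$, $\Lambda=S^1\langle\pi(\mu)\rangle$, and $T$ a multiple of $\pi(\tau)$.

\begin{lemma}\label{lem:group}
Under the hypotheses of Theorem~\ref{thmB}, condition \textup{(D)} holds for the groups $S^1\Lambda$ and $S^1\Gamma$.
\end{lemma}

\begin{proof}
We may assume $S^1\le\Lambda$. The lines are pairwise non-orthogonal and span $\C^d$, so a unitary map that fixes every line is scalar. Hence $\Gamma/S^1$ acts faithfully on the lines and is finite.

We claim that if $g\in\Gamma$ commutes with a subgroup that is transitive on the lines, then $g$ is scalar. By transitivity, $\langle\varphi_j,g\varphi_j\rangle$ does not depend on $j$. By tightness,
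\[
\tr g=\frac dN\sum_i\langle\varphi_i,g\varphi_i\rangle=d\,\langle\varphi_j,g\varphi_j\rangle\qquad\text{for every }j.
\]
If $g$ is not scalar, it moves some line, and so $|\tr g|^2=d^2s^2=\theta$. But a unimodular multiple of $g$ has finite order, so $|\tr g|^2$ is an algebraic integer. This contradicts $\theta\in\Q\setminus\Z$ and proves the claim.

By the claim, the abelian group $\Lambda$ is not transitive. So it has index $2$ and has two orbits, which are interchanged by every $T\in\Gamma\setminus\Lambda$. Fix such a $T$. The elements $T^2$ and $h\cdot ThT^{-1}$, for $h\in\Lambda$, lie in $\Lambda$ and commute with $T$. They are therefore central in $\Gamma$, and hence scalar. Rescale $T$ so that $T^2=I$.

Finally, the stabilizer of a line lies between $S^1$ and $\Lambda$. Since $T$ inverts $\Lambda/S^1$, this stabilizer is normal in $\Gamma$. It therefore fixes every line and equals $S^1$.
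\end{proof}

From now until the end of Section~\ref{sec:even} we assume (D). Put
\[
L=\{h\in\Lambda: ThT=h^{-1}\},\qquad z=-I\in L.
\]
This is a subgroup of $\Lambda$. Multiplying $h$ by a scalar $\alpha$ multiplies the scalar $hThT$ by $\alpha^2$. So each coset of $S^1$ in $\Lambda$ contains exactly two elements of $L$, and they differ by a sign. Thus $|L|=2n$ and $L/\zz\cong H$. Choose coset representatives $X\ni1$ for $\zz$.

Let $\cA$ be the space of functions $f\colon L\to\C$ with $f(zg)=-f(g)$. Define
\[
(f*f')(h)=\sum_{g\in X}f(g)f'(g^{-1}h),\qquad \tilde f(g)=f(g^{-1}).
\]
The product $*$ does not depend on $X$, and it makes $\cA$ a commutative algebra. Its identity $\delta$ satisfies $\delta(1)=1$ and $\delta(z)=-1$, and vanishes elsewhere. We have $[f*f']=[f][f']$ and $[\tilde f]=[f]^\top$.

Call a character $\chi$ of $L$ \emph{odd} if $\chi(z)=-1$. There are $n$ odd characters, and $\chi$ always denotes one of them. The Fourier transform and its inverse are
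\begin{equation}\label{eq:fourier}
\hat f(\chi)=\sum_{g\in X}f(g)\chi(g),\qquad f(g)=\frac1n\sum_\chi\hat f(\chi)\chi(g)^{-1}.
\end{equation}
The transform turns $*$ into the pointwise product, and the transform of $\tilde f$ at $\chi$ is $\hat f(\bar\chi)$. The numbers $\hat f(\chi)$ are the eigenvalues of $[f]$.

Let $v$ be one of the frame vectors. Up to switching equivalence, the frame consists of $(gv)_{g\in X}$ followed by $(gTv)_{g\in X}$. Let $\cG$ be the Gram matrix of this family. Define $u,b\in\cA$ by
\[
u(g)=\frac1s\Bigl(\langle v,gv\rangle-\frac nd\,\delta(g)\Bigr),\qquad b(g)=\frac1s\langle v,gTv\rangle .
\]
For $g\in L$, the map $gT$ is a unitary involution and so is Hermitian. Hence $b$ is real. Equiangularity now gives
\begin{equation}\label{eq:unit}
b(g)=\pm1\quad(g\in L),\qquad u(g)\,u(g^{-1})=|u(g)|^2=1\quad(g\notin\zz).
\end{equation}
Put $\lambda=n/\sqrt\theta$ and $u_0=u(1)$. Since $ds=\sqrt\theta$ and $(d-n)^2+(2n-1)\theta=n^2$, we have
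\begin{equation}\label{eq:lambda}
u_0=\frac{d-n}{\sqrt\theta},\qquad \lambda^2=u_0^2+2n-1.
\end{equation}
The relation $TgT=g^{-1}$ gives
\begin{equation}\label{eq:gram}
\frac1s\Bigl(\cG-\frac nd I\Bigr)=\begin{bmatrix}[u]&[b]\\ [\tilde b]&[\tilde u]\end{bmatrix}.
\end{equation}
Tightness gives $\cG^2=\frac{2n}d\cG$, so the square of \eqref{eq:gram} is $\lambda^2I$. Writing $r=\frac12(u+\tilde u)$, we obtain
\begin{equation}\label{eq:conv}
u*u+b*\tilde b=\lambda^2\delta,\qquad b*r=0 .
\end{equation}
Equivalently, for all odd $\chi$,
\begin{equation}\label{eq:hat}
\hat u(\chi)^2+\hat b(\chi)\hat b(\bar\chi)=\lambda^2,\qquad \hat b(\chi)\,\hat r(\chi)=0 .
\end{equation}
Note that $\hat b(\bar\chi)=\overline{\hat b(\chi)}$, and that these numbers are algebraic integers.

By \eqref{eq:hat} and \eqref{eq:fourier}, the values of $u$ are algebraic. Fix a finite Galois extension $F\subset\C$ of $\Q$ that contains them, together with $\lambda$, $\ii$, $\sqrt2$ and $\zeta=\exp(\pi\ii/n)$. Fix a valuation $\nu$ of $F$ above $2$, normalized by $\nu(2)=1$. Let $\cO$ be its valuation ring and $\fm$ the maximal ideal of $\cO$. Congruences between functions are meant value by value.

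We will twice use the following fact: \emph{a sum of $m$ signs $\pm1$ whose product is $1$ is congruent to $m$ modulo $4$.}

\section{The case of odd $n$}

\begin{prop}\label{prop:odd}
If \textup{(D)} holds and $n$ is odd, then $\theta=1$.
\end{prop}

\begin{proof}
Take $X$ to be the subgroup of $L$ of order $n$. Let $\chi_0$ be the odd character that is trivial on $X$. Then $\beta=\hat b(\chi_0)$ is an odd integer. Since $\bar\chi_0=\chi_0$, equation \eqref{eq:hat} gives $\hat u(\chi_0)=\hat r(\chi_0)=0$ and $\lambda^2=\beta^2$. Therefore $u_0^2=\beta^2-(2n-1)\in4\Z$, and so $u_0\in2\cO$. By \eqref{eq:hat}, every $\hat u(\chi)$ is an algebraic integer. As $n$ is odd, \eqref{eq:fourier} shows that $u$ takes values in $\cO$.

Let $g\in X\setminus\{1\}$. We evaluate the first equation of \eqref{eq:conv} at $g^2\ne1$. The number $(b*\tilde b)(g^2)=\sum_{h\in X}b(h)b(hg^{-2})$ is a sum of $n$ signs with product $1$, so it is congruent to $n$ modulo $4$. Also
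\[
(u*u)(g^2)=\sum_{h\in X}u(gh)u(gh^{-1})=u(g)^2+2u_0u(g^2)+2{\sum}'u(gh)u(gh^{-1}),
\]
where $\sum'$ runs over the $(n-3)/2$ pairs $\{h,h^{-1}\}$ in $X\setminus\{1,g,g^{-1}\}$. Since $2u_0$ and $2(n-1)$ lie in $4\cO$, we get
\begin{equation}\label{eq:oddcong}
u(g)^2-1\equiv-2{\sum}'\bigl(u(gh)u(gh^{-1})-1\bigr)\pmod{4\cO}.
\end{equation}

Let $t\ge0$ be the minimum of $\nu(u(g)-1)$ over $g\in X\setminus\{1\}$, and choose $g$ attaining it. Suppose $t<1$. Then $\nu(u(g)+1)=t$, so the left side of \eqref{eq:oddcong} has valuation $2t<2$. The right side has valuation at least $1+t>2t$. This is a contradiction. Hence $u(g)\equiv1\pmod{2\cO}$ for all $g\in X\setminus\{1\}$.

For such $g$, \eqref{eq:unit} gives
\[
r(g)=1+\frac{(u(g)-1)^2}{2u(g)}\equiv1\pmod{2\cO}.
\]
Also $r(1)=u_0\in2\cO$. Thus for $\chi\ne\chi_0$,
\[
\hat r(\chi)\equiv\sum_{g\in X\setminus\{1\}}\chi(g)=-1\pmod{2\cO}.
\]
In particular $\hat r(\chi)\neq0$, and so $\hat b(\chi)=0$ for all $\chi\ne\chi_0$. Hence $b$ is constant on $X$. Therefore $\lambda^2=\beta^2=n^2$, which means $\theta=1$.
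\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A dihedral ETF satisfies (D), so $\theta=1$. This says $d(2n-d)=2n-1$, whose solutions are $d=1$ and $d=2n-1$.
\end{proof}

\section{The case of even $n$}\label{sec:even}

Assume (D) with $n$ even, and let
\[
\cZ=\{\chi:\hat b(\chi)=0\}.
\]
Since $b$ is rational, $\cZ$ is stable under $\mathrm{Gal}(\Q(\zeta)/\Q)$, and in particular under $\chi\mapsto\bar\chi$. By \eqref{eq:hat},
\begin{equation}\label{eq:values}
\hat u(\chi)=\pm\lambda\quad(\chi\in\cZ),\qquad \hat r(\chi)=0\quad(\chi\notin\cZ).
\end{equation}
Hence $\hat r(\chi)=\frac12(\hat u(\chi)+\hat u(\bar\chi))=\epsilon_\chi\lambda$ with $\epsilon_\chi\in\{0,\pm1\}$ for every $\chi$. By \eqref{eq:fourier},
\begin{equation}\label{eq:r}
r(g)=\frac\lambda n\sum_\chi\epsilon_\chi\,\chi(g)^{-1}.
\end{equation}

\begin{lemma}\label{lem:inv}
If $\theta\notin\Z$, then $z$ is the only involution in $L$.
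\end{lemma}

\begin{proof}
Suppose that $g\notin\zz$ and $g^2=1$. By \eqref{eq:unit}, $r(g)=u(g)=\pm1$. Every $\chi(g)$ is $\pm1$, so \eqref{eq:r} gives $r(g)=m/\sqrt\theta$ for some $m\in\Z$. Then $\theta=m^2$, a contradiction.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:even}
If \textup{(D)} holds, $n$ is even, and $\kappa$ is not a perfect square, then $\cZ=\emptyset$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inv}, $L=C\times M$, where $C\ni z$ is cyclic of order $2^{k+1}$ and $|M|$ is odd. Thus $n=2^k|M|$. Let $e\in\cA$ be the function whose Fourier transform is the indicator function of $\cZ$. Then
\[
e*e=e,\qquad \tilde e=e,\qquad e*b=0.
\]
We must show that $e=0$.

\medskip\noindent\emph{Step 1: $r=e*u$.}

Choose a prime $\ell$ that divides $\kappa$ to an odd power. Then $\ell\mid 2n-1$, so $\ell\nmid2n$. The $\ell$-adic valuation of $\lambda^2=n^2/\theta$ is therefore odd and positive. In particular, $\ell$ ramifies in the quadratic field $\Q(\lambda)$.

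Let $\fl$ be a prime of $F$ above $\ell$. Its inertia group maps onto the inertia group of $\ell$ in $\Q(\lambda)$. So there is $\sigma\in\mathrm{Gal}(F/\Q)$ with
\[
\sigma(\lambda)=-\lambda,\qquad \sigma(y)\equiv y\pmod\fl\quad\text{for all $\fl$-integral }y\in F.
\]
The $2n$-th roots of unity are distinct modulo $\fl$, so $\sigma$ fixes them. By \eqref{eq:r}, $\sigma(r(g))=-r(g)$ for all $g$.

By \eqref{eq:hat}, every $\hat u(\chi)$ is $\fl$-integral. Since $\ell\nmid n$, so is every $u(g)$. Let $g\notin\zz$. By \eqref{eq:unit}, the numbers $u(g)$ and $u(g^{-1})$ are $\fl$-units, and they are the roots of $y^2-2r(g)y+1$. Hence $\sigma(u(g))$ is a root of $y^2+2r(g)y+1$, so it equals $-u(g)$ or $-u(g^{-1})$. The first option would give $2u(g)\equiv0\pmod\fl$, which is impossible. Therefore
\[
\sigma(u(g))=-u(g^{-1}).
\]
This also holds for $g\in\zz$, because there $u(g)=u(g^{-1})=r(g)$.

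It follows that $\sigma(\hat u(\chi))=-\hat u(\bar\chi)$ for all $\chi$. For $\chi\in\cZ$, \eqref{eq:values} also gives $\sigma(\hat u(\chi))=-\hat u(\chi)$. Hence $\hat u(\bar\chi)=\hat u(\chi)$, and so $\hat r(\chi)=\hat u(\chi)$, for $\chi\in\cZ$. Since $\hat r$ vanishes outside $\cZ$, we conclude that $r=e*u$.

\medskip\noindent\emph{Step 2: $e$ vanishes outside $\zz\times M$, its values are rationals with odd denominator, and $e(1)\in2\cO$.}

The odd characters of $L$ are the products $\omega\times\psi$, where $\omega$ is one of the $2^k$ faithful characters of $C$ and $\psi$ is a character of $M$. The automorphisms of $\Q(\zeta)$ that fix the $|M|$-th roots of unity permute the characters $\omega$ transitively. Hence $\cZ=\{\omega\times\psi:\omega\text{ faithful},\ \psi\in\cZ_0\}$ for a Galois-stable set $\cZ_0$ of characters of $M$.

For $x\in C$ we have $\sum_\omega\omega(x)^{-1}=2^k\delta(x)$. So \eqref{eq:fourier} gives
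\[
e(xg)=\frac{\delta(x)}{|M|}\sum_{\psi\in\cZ_0}\psi(g)^{-1}\qquad(x\in C,\ g\in M).
\]
The sum is a Galois-invariant algebraic integer, so it lies in $\Z$. This proves the first two assertions. For the third, we use $\tilde e=e$ and pair each $g\in M\setminus\{1\}$ with $g^{-1}\neq g$:
\[
0=(e*b)(1)=\sum_{g\in M}e(g)b(g^{-1})\equiv\sum_{g\in M}e(g)\equiv e(1)\pmod{2\cO}.
\]

\medskip\noindent\emph{Step 3: $u$ and $r$ take values in $\cO$, and $u_0\in2\cO$.}

Evaluating $r=e*u$ at $1$ gives
\begin{equation}\label{eq:u0}
(1-e(1))\,u_0=\sum_{g\in M\setminus\{1\}}e(g)u(g^{-1})=2\sum_{\{g,g^{-1}\}\subset M\setminus\{1\}}e(g)r(g).
\end{equation}
By Step 2, $1-e(1)$ is a unit of $\cO$. Let $t$ be the minimum of $\nu(u(g))$ over $g\notin\zz$. The first equality in \eqref{eq:u0} gives $\nu(u_0)\ge t$. So all values of $u$ have valuation at least $t$, and the same then holds for $r=e*u$.

Choose $g\notin\zz$ with $\nu(u(g))=t$. By \eqref{eq:unit},
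\[
u(g)^{-1}=2r(g)-u(g).
\]
The left side has valuation $-t$. The right side has valuation exactly $t$, because $\nu(2r(g))\ge t+1$. Hence $t=0$, and $u$ and $r$ take values in $\cO$. The second equality in \eqref{eq:u0} now gives $u_0\in2\cO$.

\medskip\noindent\emph{Step 4: a congruence for $u*u$.}

Choose any $c\in\cA$ that vanishes on $\zz$, takes values $\pm1$ elsewhere, and satisfies $\tilde c=-c$. To construct one, partition $L\setminus\zz$ into sets $\{g,zg,g^{-1},zg^{-1}\}$, and assign to these elements the values $1,-1,-1,1$. By Lemma~\ref{lem:inv}, $g\ne g^{-1}$. So either the four elements are distinct or $g^{-1}=zg$, and in both cases the assignment is consistent.

The function $a=\delta+c$ takes values $\pm1$, and $a*\tilde a=\delta-c*c$. Let $f\in\cA$ be any function with values $\pm1$, and let $h\in L$. Then
\[
(f*\tilde f)(h)=\sum_{g\in X}f(g)f(gh^{-1}).
\]
Write $gh^{-1}=z^{j(g)}g'$ with $g'\in X$. The map $g\mapsto g'$ permutes $X$, so the product of the $n$ summands is $\prod_{g\in X}(-1)^{j(g)}$. This does not depend on $f$. Consequently $(a*\tilde a+b*\tilde b)(h)$ is a sum of $2n$ signs with product $1$, and it is congruent to $2n\equiv0$ modulo $4$.

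By Step 3 and \eqref{eq:lambda}, $\lambda^2\equiv-1\pmod{4\cO}$. So \eqref{eq:conv} gives $u*u\equiv-\delta+a*\tilde a\pmod{4\cO}$, that is,
\begin{equation}\label{eq:mod4}
u*u+c*c\equiv0\pmod{4\cO}.
\end{equation}

\medskip\noindent\emph{Step 5: $e=0$.}

Put $w=(u-\ii c)/\sqrt2\in\cA$. For $g\notin\zz$ we have $u(g)^2=2r(g)u(g)-1$ and $c(g)^2=1$. Therefore
\begin{equation}\label{eq:w}
w(g)^2=r(g)u(g)-1-\ii\,c(g)u(g).
\end{equation}
The right side lies in $\cO$, so $w(g)\in\cO$. The residue field has characteristic $2$, and hence $u(g)\equiv\ii c(g)\equiv1\pmod\fm$. Now \eqref{eq:w} gives $w(g)^2\equiv r(g)\pmod\fm$. For $g\in\zz$, Step 3 shows that $u(g)$, $r(g)$ and $w(g)$ all lie in $\fm$. Thus for every $g\in L$,
\[
w(g)^2\equiv r(g),\qquad u(g)\equiv b(g)+\delta(g)\pmod\fm .
\]

The second congruence and Step 1 give $r=e*u\equiv e*b+e=e\pmod\fm$. By Step 2, each $e(g)$ is congruent to $0$ or $1$ modulo $\fm$. So $w(g)^2\equiv e(g)\equiv e(g)^2$. Squaring is injective in a field of characteristic $2$, and therefore
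\[
w\equiv e\pmod\fm.
\]

On the other hand, substituting $u=\ii c+\sqrt2\,w$ into \eqref{eq:mod4} gives
\[
2\sqrt2\,\ii\;c*w+2\,w*w\equiv0\pmod{4\cO}.
\]
Dividing by $2$, we find $w*w\equiv0\pmod\fm$. Hence
\[
e=e*e\equiv w*w\equiv0\pmod\fm .
\]
So $\hat e(\chi)\in\fm$ for every $\chi$. Since $\hat e(\chi)\in\{0,1\}$, it follows that $\hat e=0$, and $\cZ=\emptyset$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

The converse statements use the following lemma. For dihedral groups, compare \cite[Theorem 4.3]{BCGO}.

\begin{lemma}\label{lem:converse}
Let $L$ be a finite abelian group with an involution $z$. Suppose that vectors $(\varphi_g)_{g\in X}$, $(\varphi'_g)_{g\in X}$ span $\C^d$ and have Gram matrix
$\left[\begin{smallmatrix}A&B\\B^\top&A^\top\end{smallmatrix}\right]$,
where $A$ and $B$ are $(L,z)$-matrices. Then there are a homomorphism $\rho\colon L\to U(d)$ and $T\in U(d)$ with
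\[
\rho(z)=-I,\qquad T^2=I,\qquad T\rho(g)T=\rho(g)^{-1},\qquad \varphi_g=\rho(g)\varphi_1,\qquad \varphi'_g=\rho(g)T\varphi_1 .
\]
\end{lemma}

\begin{proof}
Write $A=[f]$ and $B=[f']$. Extend the indexing to $L$ by $\varphi_{zg}=-\varphi_g$ and $\varphi'_{zg}=-\varphi'_g$. Then for all $g,h\in L$,
\begin{align*}
\langle\varphi_g,\varphi_h\rangle&=f(g^{-1}h),&\langle\varphi_g,\varphi'_h\rangle&=f'(g^{-1}h),\\
\langle\varphi'_g,\varphi_h\rangle&=f'(h^{-1}g),&\langle\varphi'_g,\varphi'_h\rangle&=f(h^{-1}g).
\end{align*}
These inner products are preserved by the maps $\rho(x)\colon\varphi_g\mapsto\varphi_{xg},\ \varphi'_g\mapsto\varphi'_{xg}$ and $T\colon\varphi_g\leftrightarrow\varphi'_{g^{-1}}$. So these maps extend to unitary operators. The stated relations hold on the spanning vectors, and hence on $\C^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) By Lemma~\ref{lem:group}, condition (D) holds, and we use the notation of Section~\ref{sec:red}. Since $\theta\ne1$, Proposition~\ref{prop:odd} shows that $n$ is even. By Lemma~\ref{lem:inv}, the Sylow $2$-subgroup of $L$ is cyclic, and so is that of $H\cong L/\zz$. Since $4$ divides $|L|$, there is $g\in L$ with $g^2=z=-I$. Then $TgT=g^{-1}=-g$. Suitable scalar multiples of $g$ and $T$ lie in the original group $\Gamma$, and they anticommute.

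(b) If $N=2d$, then $\kappa=2n-1\equiv3\pmod4$ by (a). So under either hypothesis $\kappa$ is not a square. By Proposition~\ref{prop:even}, $\hat b(\chi)\ne0$ for all $\chi$. Then \eqref{eq:hat} gives $r=0$, that is, $\tilde u=-u$. In particular $u_0=0$. By \eqref{eq:lambda}, $d=n$ and $\lambda=\sqrt{2n-1}=1/s$. By \eqref{eq:unit}, $u(g)=\pm\ii$ for $g\notin\zz$.

Put $P=I-\ii[u]$ and $Q=[b]$. These are $(L,z)$-matrices with entries $\pm1$, and
\[
P+P^\top=2I,\qquad PP^\top+QQ^\top=I+[u*u+b*\tilde b]=2nI .
\]
Since $P,Q,P^\top,Q^\top$ commute, $P$ and $Q$ form a skew pair. Equation \eqref{eq:gram} now reads $\cG=\cG(P,Q)$.

The Gram matrix of $(gv)_{g\in X}$ is $I+[u]/\lambda$, with eigenvalues $1+\hat u(\chi)/\lambda$. These are nonzero, because $\hat u(\chi)^2=\lambda^2-|\hat b(\chi)|^2\ne\lambda^2$. So the $\Lambda$-orbit of the line $\C v$ spans $\C^n$. The other orbit is its image under $T$, so it spans as well.

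For the converse, let $P,Q$ be a skew pair of $(L,z)$-matrices, and put $D=\mathrm{diag}(I_n,\ii I_n)$. Then $\cG(P,Q)=I+S/\sqrt{2n-1}$, where $S=\ii D(\cH-I)D^*$. The matrix $S$ is Hermitian, has zero diagonal and unimodular off-diagonal entries, and satisfies $S^2=(2n-1)I$. Hence $\frac12\cG(P,Q)$ is an orthogonal projection of trace $n$, and $\cG(P,Q)$ is the Gram matrix of an $\ETF(2n,n)$. By Lemma~\ref{lem:converse}, this frame is an orbit of a projective representation of $\Dih(L/\zz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Here $\theta=n^2/(2n-1)\notin\Z$. Apply Theorem~\ref{thmB} with $\Gamma=S^1\pi(D_n)$ and $\Lambda=S^1\langle\pi(\mu)\rangle$. By part (a), $n$ is even and $\Gamma$ contains two anticommuting elements. Their images in $\Gamma/S^1\cong D_n$ commute, so $\pi$ cannot be rescaled to a homomorphism. By part (b), the frame is regular.

The group $L$ has a cyclic Sylow $2$-subgroup, and its odd part is isomorphic to that of the cyclic group $H$. So $L=\langle x\rangle$ is cyclic. With $X=\{1,x,\dots,x^{n-1}\}$, the matrices $P$ and $Q$ are negacirculant. The converse is the last assertion of Theorem~\ref{thmB} for cyclic $L$.
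\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $\pi$ be the representation, and let $x$ generate the cyclic subgroup of index $2$. The $2n$ lines are distinct, so $G$ embeds in $PU(n)$. Apply Theorem~\ref{thmB}(a) to $\Gamma=S^1\pi(G)$ and $\Lambda=S^1\langle\pi(x)\rangle$. It gives $G\cong\Dih(\langle x\rangle)=D_n$.

(ii) The prime $2n-1$ divides neither $d$ nor $2n-d$. So $\kappa=2n-1$ is not a square, and Theorem~\ref{thmB}(b) applies.
\end{proof}

\section{A strict dihedral $\ETF(16,6)$}\label{sec:example}

This example shows that the arithmetic hypotheses in Theorem~\ref{thmB} cannot simply be dropped, and that Theorem~\ref{thmC} does not extend to even $n$ with $d\ne n$.

Let $Y$ be the $8\times8$ cyclic shift matrix, and put
\[
R=I+Y^2+Y^4+Y^6,\qquad R'=I-Y^2+Y^4-Y^6,\qquad K=(Y+Y^3)(I-Y^4).
\]
The matrices $R$ and $R'$ are symmetric, and $K$ is skew-symmetric. From $Y^8=I$ we get
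\[
RR'=RK=R'K=0,\qquad R^2=4R,\qquad R'^2=4R',\qquad K^2=-4(I-Y^4).
\]
Let $A=R+\ii K$ and $B=R'+K$. Then
\[
A^2+BB^\top=4(R+R')-2K^2=16I,\qquad B(A+A^\top)=2BR=0 .
\]
So $W=\left[\begin{smallmatrix}A&B\\B^\top&A^\top\end{smallmatrix}\right]$ is a Hermitian matrix with unimodular entries and diagonal entries $1$, and $W^2=16I$. Its trace is $16$, so its eigenvalues $4$ and $-4$ have multiplicities $10$ and $6$.

Hence $\frac13(4I-W)$ is the Gram matrix of an $\ETF(16,6)$, for which $\theta=4$. Its blocks are circulant. By Lemma~\ref{lem:converse} with $L=\zz\times\Z/8$ and $X=\Z/8$, this frame is an orbit of a strict representation of $D_8$, the dihedral group of order $16$.

\end{document}
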